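\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\bn}{\overline\nabla}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\spn}{\operatorname{span}}

\title[Square-zero Toeplitz operators]{Square-zero Toeplitz operators\\ on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B35, Secondary 30H20}
\keywords{Toeplitz operators, Zero-product problem, Nilpotent operators, Fock space}

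\begin{document}
\begin{abstract}
Qin found two Schwartz symbols on $\Cn$, $n\ge2$, whose Toeplitz
operators on the Fock space are nonzero and have zero product. We show that
one symbol suffices, and that it can have compact support: for $n\ge2$ there is
$f\in C_c^\infty(\Cn)$ with $T_f\ne0$ and $T_f^2=0$. Every order of
nilpotency occurs, and so does every pattern of zero products among
finitely many symbols. For $n=1$ we obtain every pattern that contains no
zero square. For real symbols we determine the possible patterns in all
dimensions. The symbols are limits of oscillatory symbols whose Toeplitz
operators are very close to operators of finite rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $dV$ be Lebesgue measure on $\Cn$. The Fock space $F^2(\Cn)$
consists of the entire functions that are square integrable for
$d\mu=\pi^{-n}e^{-|z|^2}dV$. A bounded symbol $f$ determines a bounded
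Toeplitz operator $T_f$ on this space through
$$
 \langle T_fv,w\rangle=\int_{\Cn}fv\overline w\,d\mu .
$$

The zero product problem goes back to Brown and Halmos \cite{BH}, who
showed that two nonzero Toeplitz operators on the Hardy space of the circle
have a nonzero product. Aleman and Vukoti\'c \cite{AV} extended this to any
number of factors. On the Fock space, Bauer and Le \cite{BL} proved the
statement for two factors when one symbol is radial and disproved it for three
factors. Their Question A concerns two general symbols. On
$F^2(\C)$ the statement also holds for harmonic symbols of exponential type
\cite{LQH}, and for bounded symbols whose Fourier transforms
are supported in translates of a common pointed cone \cite{QinCone}.

For $n\ge2$, Qin \cite[Theorem 1.1]{Qin} answered Question A by constructing
Schwartz symbols $f,g$, each a sum of four Gaussians, with $T_fT_g=0$ and
$T_f,T_g\ne0$. The two symbols are different. It is natural to ask whether
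they can coincide and, more generally, whether zero products obey any
restriction at all.

Let $\Gamma\subset\{1,\dots,m\}^2$. We say that symbols $f_1,\dots,f_m$
\emph{realize} $\Gamma$ if all $T_{f_i}$ are nonzero and
$$
 T_{f_i}T_{f_j}=0\quad\Longleftrightarrow\quad(i,j)\in\Gamma .
$$
A pair $(i,i)\in\Gamma$ is called a \emph{loop}.

\begin{question}\label{q:main}
Can a nonzero Toeplitz operator with bounded symbol have square zero?
Which sets $\Gamma$ can be realized?
\end{question}

Our main result answers the first part in all the dimensions covered by Qin's
theorem, with compactly supported symbols.

\begin{theorem}\label{thm:square}
Let $n\ge2$. There is $f\in C_c^\infty(\Cn)$ such that
$$
 T_f^2=0,\quad T_f\ne0\quad\hbox{on }F^2(\Cn).
$$
More generally, for every $k\ge2$ there is $f\in C_c^\infty(\Cn)$ with
$T_f^k=0$ and $T_f^{k-1}\ne0$.
\end{theorem}

The same construction answers the second part, except for loops in
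dimension one.

\begin{theorem}\label{thm:pattern}
Let $m\ge1$ and $\Gamma\subset\{1,\dots,m\}^2$.
\begin{enumerate}
\item If $n\ge2$, then $\Gamma$ is realized by symbols in $C_c^\infty(\Cn)$.
\item If $n=1$ and $\Gamma$ has no loop, then $\Gamma$ is realized by symbols
in $C_c^\infty(\C)$.
\item For every $n\ge1$, the set $\Gamma$ is realized by real symbols in
$C_c^\infty(\Cn)$ if and only if it is symmetric and has no loop.
\end{enumerate}
\end{theorem}

Part (2) includes the case of two bounded symbols on $\C$ raised in
\cite{Qin,QinCone}. We do not know whether Theorem \ref{thm:square} holds
for $n=1$.

A nonzero bounded symbol never gives an operator of finite rank \cite{BR}.
However, let $\chi$ and $P$ be polynomials, and cut off
$e^{-2i\operatorname{Im}\chi(z)}P(z,\overline z)$ in a region where
$|\chi'|$ is large. The resulting symbol, which we call a packet, gives an
operator extremely close to one of finite rank. We call the packet null when
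that operator has square zero for reasons of orthogonality. The main step,
Proposition \ref{prop:replace}, approximates a packet in a high $C^t$ norm by
a packet for which the error is much smaller still, and keeps all its
orthogonality relations with other packets. A null packet is approximated by a sum
$\sum_\sigma g_\sigma$ of null packets, but the sum need not be null. This is
where the second variable is used. If $h$ is a null packet, then all terms of
$\sum_\sigma g_\sigma(z_1)h(z_2)$ almost annihilate each other because of $h$.
We replace the factors in $z_1$ and in $z_2$ alternately and pass to the limit.

Several ingredients come from other subjects. Oscillatory weights with a
harmonic phase are familiar from Bukhgeim's work on inverse problems \cite{Bu}.
Reduction modulo $\partial-\chi'$ is the algebra behind the theory of
exponential integrals, see Pham \cite{Ph}. Lemma \ref{lem:split} is modelled
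on the fact that matrices of trace zero are sums of boundedly many square-zero
matrices \cite{WW}. The iteration is in the spirit of Anosov and Katok \cite{AK}.
No result from these papers is needed below.

\section{Oscillatory symbols}\label{sec:packets}

In Sections \ref{sec:packets}--\ref{sec:replace} we work in $F^2=F^2(\C)$,
with norm $\|\cdot\|$, and write $\D_R=\{|z|<R\}$. For $v=\sum v_az^a$ and
$w=\sum w_az^a$ put
$$
 v^\#(z)=\overline{v(\overline z)},\qquad
 (v,w)=\langle v,w^\#\rangle=\sum_a a!\,v_aw_a .
$$
The sign $\perp$ always refers to this symmetric bilinear form. The word
``orthonormal'' refers to the Hermitian inner product. For
$g\in C_c^\infty(\C)$ let $A_g$ be the Toeplitz operator with symbol
$\pi e^{|z|^2}g$, so that
$$
 (A_gv,w)=\int_\C g(z)v(z)w(\overline z)\,dV(z).
$$

A holomorphic function of $(z,\zeta)$ is regarded as a function on the plane
by setting $\zeta=\overline z$. Then $\partial_z=\partial$ and
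$\partial_\zeta=\overline\partial$. All $C^k$ norms are taken on $\D_1$, and
$D^\top$ is the formal transpose of a differential operator $D$. For a power
series $p=\sum p_\alpha x^\alpha$ in one or two variables put
$|p|_R=\sum|p_\alpha|R^{|\alpha|}$. A polynomial has \emph{size $N$} if its
degree in each variable is at most $N$ and $|p|_1\le e^N$. A differential
operator has \emph{size $N$ on $\Omega$} if its order is at most $N$ and its
coefficients are holomorphic and bounded by $e^N$ on $\Omega$.

Set $K_j=2^{2^{2^j}}$ and $\rho_j=1-1/j$. Note that $K_{j+1}=K_j^{\log_2K_j}$.
Fix a large integer $t$, called the time, and put
$$
 N_i=K_{t+i},\qquad H=N_6 .
$$
The letter $C$ denotes absolute constants, which may change from line to line.
Only finitely many occur, and we take $t$ so large that $N_i^C\le N_{i+1}$ and
$t^C\log H\le N_0$ for all of them. The letter $N$ stands for an integer between
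$N_0$ and a fixed power of $N_4$. Thus $N^C\le N_5$.

A \emph{phase of generation $s$} is a polynomial $\chi$ of degree $d\ge2$ with
integer coefficients and $\chi(0)=0$ such that
\begin{equation}\label{eq:phase}
 \chi'=\nu z^{d-1}+\psi,\quad \deg\psi<d-1,\quad
 |\nu|\rho_{s+2}^{\,d-1}\ge e^{K_{s+1}}(1+|\psi|_1).
\end{equation}
Then $-\chi$ is also a phase. \emph{At time $t$ we use only generations with
$s\le t\le2^s$.} For these $e^{K_{s+1}}\ge2H$, and hence
\begin{equation}\label{eq:large}
 |\nu|\ge2H(1+|\psi|_1),\qquad
 |\chi'(z)|\ge H\quad(\rho_{s+2}\le|z|\le1).
\end{equation}
To a phase we attach
$$
 \theta=e^{\chi(\zeta)-\chi(z)},\qquad
 \nabla=\partial_z-\chi'(z),\qquad \bn=\partial_\zeta+\chi'(\zeta).
$$
On the plane $|\theta|=1$, $\partial(\theta u)=\theta\nabla u$ and
$\overline\partial(\theta u)=\theta\bn u$. If $\chi$ has size $N$, then
$\|\theta\|_{C^k}\le e^{CNk}$ for $k\le H$.

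The operator $\nabla$ raises the degree of a nonzero polynomial by exactly $d-1$.
So each polynomial $p$ has a unique decomposition
$$
 p=\nabla y_\chi(p)+r_\chi(p),\qquad
 r_\chi(p)=\sum_{c=0}^{d-2}\ell_{\chi,c}(p)z^c,
$$
with $y_\chi(p)$ a polynomial. We extend $y_\chi$ and $r_\chi$ to power series
term by term. To control convergence, put $\omega_k=\max(1,k/H)^{k/2}$. If
$j\le H/2\le a$, then $(2a/H)^{H/4}\le e^{a/2}$ and $a^a\le e^aa!$ give
\begin{equation}\label{eq:omega}
 \omega_{a+j}\le(2a/H)^{a/2+H/4}\le4^{-a}\sqrt{a!}\,.
\end{equation}

\begin{lemma}\label{lem:division}
Let $R\in\{1,2\}$. Then $|y_\chi(z^k)|_R$ and $|r_\chi(z^k)|_R$ are at most
$R^k\omega_k$. If $\deg p\le H/2$ and $v\in F^2$, then
$$
 |y_\chi(pv)|_R+|r_\chi(pv)|_R\le C|p|_R\|v\| .
$$
\end{lemma}

\begin{proof}
Let $R'\ge1$ and $d-1\le k\le HR'^2$, and put $j=k-d+1$. Then
$$
 z^k=-\nu^{-1}\nabla z^j+q,\qquad q=\nu^{-1}(jz^{j-1}-\psi z^j).
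$$
Here $\deg q<k$, and $|q|_{R'}\le R'^k/2$ by \eqref{eq:large}. By induction,
$|y_\chi(z^k)|_{R'}$ and $|r_\chi(z^k)|_{R'}$ are at most $R'^k$ for all
$k\le HR'^2$. The choice $R'=R\max(1,k/H)^{1/2}$ proves the first claim. The
second follows from it, \eqref{eq:omega} and $|v_a|\le\|v\|/\sqrt{a!}$.
\end{proof}

Consequently there are vectors $\xi_{\chi,c}[p]\in F^2$ with
\begin{equation}\label{eq:xi}
 (\xi_{\chi,c}[p],v)=\ell_{\chi,c}(pv),\qquad \|\xi_{\chi,c}[p]\|\le C|p|_1 .
\end{equation}
Explicitly, $\xi_{\chi,c}[p](x)=\ell_{\chi,c}(p(z)e^{xz})$.

For series in two variables, let $r_z$ denote $r_\chi$ acting in $z$ and let
$r_\zeta$ denote $r_{-\chi}$ acting in $\zeta$. By Lemma \ref{lem:division},
neither increases the norm
$|\phi|_*=\sum|\phi_{ab}|\omega_a\omega_b$. We write $\phi_{[M]}$ for the Taylor
polynomial of degree $M$ in each variable.

\begin{lemma}\label{lem:truncate}
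Let $\chi$ have size $N$. Let $\tau$ be $e^{z\zeta}$, $v(z)$ or $v(\zeta)$,
where $\|v\|\le1$. Suppose that $h\tau=x+\nabla Y+\bn Y'$, where $h,Y,Y'$ are
holomorphic and bounded by $B$ on $\D_2^2$, and $x$ is a polynomial of degree at
most $N$. Then for $M\le N_5$,
$$
 \bigl|h_{[M]}\tau-x-\nabla Y_{[M]}-\bn Y'_{[M]}\bigr|_*\le Be^{2N}(2/3)^M .
$$
\end{lemma}

\begin{proof}
Subtract the given identity. Cauchy's estimates then bound the $|\cdot|_1$ norm
of the expression by $CB(M+Ne^N)2^{-M}$. The weights differ from $1$ only for
terms of degree greater than $H$ in some variable. These terms come from
$h_{[M]}\tau$, and by \eqref{eq:omega} they contribute at most $CB2^{-H}$.
\end{proof}

Fix smooth functions $0\le\kappa_s\le1$, equal to $1$ on $\D_{\rho_{s+3}}$ and
supported in $\D_{\rho_{s+4}}$, whose derivatives of order $k\ge1$ are bounded by
$(Cs^2k^2)^k$. They are obtained by convolving the indicator of a disc with a
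rescaled bump function of Gevrey order two. The next lemma says that $\kappa_s$
almost preserves the ranges of $\nabla$ and $\bn$.

\begin{lemma}\label{lem:cutoff}
Let $\chi$ have generation $s$ and size $N_0$. Let $Y$ be holomorphic and bounded
by $1$ on $\D_2^2$, and let $\epsilon,\epsilon'\in\{0,1\}$. There is a smooth $u$
supported in $\operatorname{supp}\kappa_s$ with
\begin{gather}
 \|\kappa_s\nabla^\epsilon\bn^{\epsilon'}Y
   -\nabla^\epsilon\bn^{\epsilon'}u\|_{C^{N_1}}\le e^{-4N_1},\label{eq:cut}\\
 \|u\|_{C^k}\le e^{N_0^C}N_3^{Ck}\quad(k\le N_3).\label{eq:tame}
\end{gather}
In particular, $\int\kappa_s\theta\nabla Y\,dV$ and
$\int\kappa_s\theta\bn Y\,dV$ have modulus at most $\pi e^{-4N_1}$.
\end{lemma}

\begin{proof}
The function
$\phi=\kappa_s\nabla^\epsilon\bn^{\epsilon'}Y-\nabla^\epsilon\bn^{\epsilon'}(\kappa_sY)$
is supported in the annulus $\rho_{s+3}\le|z|\le\rho_{s+4}$. On functions with
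such support define
$$
 B=\partial\circ\frac1{\chi'(z)},\qquad
 G=-\frac1{\chi'(z)}\sum_{j<N_1}B^j .
$$
Then $\nabla G=1-B^{N_1}$. Define $\overline B$ and $\overline G$ in the same way
from $\overline\partial$ and $-\chi'(\overline z)$. The barred operators commute
with the unbarred ones. Put $u=\kappa_sY+G^\epsilon\overline G^{\epsilon'}\phi$.
The difference in \eqref{eq:cut} is then
$$
 \phi-(1-B^{N_1})^\epsilon(1-\overline B^{N_1})^{\epsilon'}\phi .
$$
By \eqref{eq:large} and Cauchy's estimates,
$|\partial^k(1/\chi')|\le k!N_0^k/H$ on the annulus. So Leibniz' rule gives
$$
 \|B^i\overline B^j\phi\|_{C^k}\le e^{CN_0}H^{-i-j}N_3^{C(i+j+k)}
 \qquad(i,j\le N_1,\ k\le N_3).
$$
Since $H$ exceeds every fixed power of $N_3$, this proves \eqref{eq:cut} and
\eqref{eq:tame}. The last claim holds because $\theta\nabla u$ and $\theta\bn u$
have integral zero.
\end{proof}

A \emph{packet} of generation $s$ is a function $g=\kappa_s\theta P$, where
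$\chi$ is a phase of generation $s$ and $P(z,\zeta)$ is a polynomial. We regard
$s$, $\chi$ and $P$ as part of the data. The packet has size $N$ if $\chi$ and
$P$ do. Define
\begin{align*}
 S(g)&=\spn\{\xi_{\chi,c}[P(\cdot,\zeta)]:0\le c\le d-2,\ \zeta\in\C\},\\
 S'(g)&=\spn\{\xi_{-\chi,c}[P(z,\cdot)]:0\le c\le d-2,\ z\in\C\}.
\end{align*}
We call $g$ \emph{null} if $S(g)\perp S'(g)$. If $P$ has size $N$, the singular
value decomposition of its coefficient matrix gives
\begin{equation}\label{eq:svd}
 P=\sum_{j=1}^Jp_j(z)q_j(\zeta),\qquad J\le N+1,
\end{equation}
where $p_j$ and $q_j$ have size $2N$ and lie in the spans of the $P(\cdot,\zeta)$
and of the $P(z,\cdot)$, respectively.

\begin{lemma}\label{lem:product}
If $g,h$ are packets of size $N_0$ and $S(g)\perp S'(h)$, then
$\|A_gA_h\|\le e^{-3N_1}$.
\end{lemma}

\begin{proof}
Let $v\perp S(g)$. By Lemma \ref{lem:division}, $Pv(z)=\nabla Y$ with
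$|Y|\le e^{CN_0}\|v\|$ on $\D_2^2$. Applying Lemma \ref{lem:cutoff} to
$Yw(\zeta)$ for $w\in F^2$, we get $\|A_gv\|\le\delta\|v\|$, where
$\delta=e^{CN_0-4N_1}$. In the same way
$|(A_hv,w)|\le\delta\|v\|\|w\|$ for $v\in F^2$ and $w\perp S'(h)$.

Now write $A_hv=x+x'$, where $x$ is the Hermitian projection of $A_hv$ onto
$S'(h)$. Then $x'^\#\perp S'(h)$ and $\|x'\|^2=(A_hv,x'^\#)$, so
$\|x'\|\le\delta\|v\|$. Since $x\perp S(g)$, we obtain
$\|A_gA_h\|\le\delta(\|A_g\|+\|A_h\|)\le e^{-3N_1}$.
\end{proof}

\section{Linear conditions on the amplitudes}\label{sec:linear}

Let $\Phi$ be a set of at most $N$ phases of size $N$, closed under change of
sign, and put
$$
 E=E(\Phi,N)=\spn\{\xi_{\chi,c}[z^j]:\chi\in\Phi,\ 0\le c\le\deg\chi-2,\ 0\le j\le N\}.
$$
Then $\dim E\le N^C$ and $E^\#=E$. In this section we solve several linear
problems on $E$ with bounds of the form $e^{N^C}$.

\begin{lemma}\label{lem:condition}
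The vectors spanning $E$ are linearly independent. For $v\in E$,
$$
 \|v\|\le e^{N^C}\max_{a\le N^C}|v^{(a)}(0)|,\qquad
 \sup_{\D_{10}}|v^{(k)}|\le e^{N^C}\|v\|\quad(k\le H/4).
$$
\end{lemma}

\begin{proof}
The functions $z^je^{-\chi}$ with $\chi\in\Phi$ and $j\le N$ are linearly
independent. Fix one of them. Replace it in their Wronskian by an unknown
function and remove the exponential factors of the other columns. This gives a
differential operator with coefficients in $\mathbb Z[z]$. It annihilates the
other functions and sends $z^je^{-\chi}$ to $qe^{-\chi}$, where
$0\ne q\in\mathbb Z[z]$. Composing with $(\partial+\chi')^{\deg q}$, we get an
operator $D$ that annihilates the other functions and sends $z^je^{-\chi}$ to
$\gamma e^{-\chi}$, with $\gamma$ a nonzero integer. Expanding the determinant
shows that $D$ has order at most $N^C$ and polynomial coefficients of size $N^C$.

For $\eta\in\Phi$, the functional $\ell_{\eta,c'}$ vanishes on
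$e^\eta(e^{-\eta}y)'$ for every polynomial $y$. Integration by parts therefore
gives
$$
 \ell_{\eta,c'}(z^{j'}D^\top z^c)
 =\ell_{\eta,c'}\bigl(z^ce^{\eta}D(z^{j'}e^{-\eta})\bigr).
$$
For $c\le\deg\chi-2$ the right side is $\gamma$ if $(\eta,c',j')=(\chi,c,j)$,
and is $0$ otherwise. Hence the coefficient of $\xi_{\chi,c}[z^j]$ in any
expansion of $v$ equals $\gamma^{-1}(v,D^\top z^c)$. This proves independence and
bounds the coefficient by
$e^{N^C}\max_{a\le N^C}|v^{(a)}(0)|$, which is in turn at most $e^{N^C}\|v\|$.

It remains to bound the vectors $\xi_{\chi,c}[z^j]$. Their norms are at most $C$ by
\eqref{eq:xi}. Their $k$th derivatives at $x\in\D_{10}$ equal
$\ell_{\chi,c}(z^{j+k}e^{xz})$, which is bounded by $C$ by Lemma
\ref{lem:division}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $V,V'$ be subspaces of $E$ and let $(v_k)_{k\ge1}$ be an orthonormal basis
of $V$.
\begin{enumerate}
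\item There are differential operators $L_k$ of size $N^C$ on $\D_{10}$ such that
$L_kv_l$ is the constant function $\delta_{kl}$.
\item There is a differential operator $\R$ of size $N^C$ on $\D_4^2$ such that
$\R e^{z\zeta}=1$ and $\R$ annihilates all functions
\begin{equation}\label{eq:tests}
 v(z)\phi(\zeta),\quad\phi(z)v'(\zeta)\qquad
 (v\in V,\ v'\in V',\ \phi\text{ holomorphic}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:condition} and the Hahn--Banach theorem,
$\langle v,v_k\rangle=\sum_{a\le N^C}c_{ka}v^{(a)}(0)$ on $V$, with
$\sum_a|c_{ka}|\le e^{N^C}$. Put
$$
 L_k^0=\sum_ac_{ka}\sum_{j<M}\frac{(-z)^j}{j!}\,\partial^{a+j}.
$$
Taylor's formula gives $|L_k^0v_l-\delta_{kl}|\le e^{N^C}10^M/M!$ on $\D_{10}$.
If $M$ is a large enough fixed power of $N$, the matrix $(L_k^0v_l)$ is within
$1/2$ of the identity. Multiply the column $(L_k^0)$ by the inverse matrix.

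(2) Let $v_l'$ and $L_l'$ be the corresponding objects for $V'$, in the variable
$\zeta$. For $M\le H/4$ the operator
$$
 D=\Bigl(\partial_z^M-\sum_kv_k^{(M)}(z)L_k\Bigr)
   \Bigl(\partial_\zeta^M-\sum_lv_l'^{(M)}(\zeta)L_l'\Bigr)
$$
annihilates the functions \eqref{eq:tests}. By Lemma \ref{lem:condition} and
Cauchy's estimates,
$$
 |De^{z\zeta}-\partial_z^M\partial_\zeta^Me^{z\zeta}|\le e^{N^C}10^M
 \quad\hbox{on }\D_9^2,
$$
with $C$ independent of $M$. The function
$e^{-z\zeta}\partial_z^M\partial_\zeta^Me^{z\zeta}$ is a monic polynomial of
degree $M$ in $z\zeta$. So the operator
$\R_0=M!^{-2}\partial_z^M\partial_\zeta^M\circ e^{-z\zeta}\circ D$ satisfies
$$
 |\R_0e^{z\zeta}-1|\le e^{N^C}(10/25)^M\quad\hbox{on }\D_4^2 .
$$
Take for $M$ a fixed power of $N$ that makes this at most $1/2$, and put
$\R=(\R_0e^{z\zeta})^{-1}\R_0$.
\end{proof}

We will use the following observation twice. Suppose that a differential
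operator $D$ annihilates a function $\tau$. Then $D\circ\tau$ has no term of
order zero, so $D\circ\tau=D'\partial_z+D''\partial_\zeta$. Transposing gives
\begin{equation}\label{eq:exact}
 \tau\,\theta^{-1}D^\top(\theta U)
 =-\nabla\bigl(\theta^{-1}D'^\top(\theta U)\bigr)
  -\bn\bigl(\theta^{-1}D''^\top(\theta U)\bigr).
\end{equation}
If $D$ annihilates all products $\tau\phi(\zeta)$, we can take $D''=0$. If it
annihilates all products $\tau\phi(z)$, we can take $D'=0$. Conjugation by
$\theta$ only replaces $\partial_z,\partial_\zeta$ by $\nabla,\bn$, so no
exponential of $\chi$ appears in \eqref{eq:exact}.

\begin{lemma}\label{lem:interpolate}
Let $\chi\in\Phi$ have degree $d$, and let $b_0,\dots,b_{d-2}$ be linear
functionals on $E$. There is a polynomial $p$ of degree at most $N^C$, depending
linearly on $(b_c)$, with
$$
 \ell_{\chi,c}(pv)=b_c(v)\quad(v\in E,\ 0\le c\le d-2),\qquad
 |p|_1\le e^{N^C}\max_c\|b_c\| .
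$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dual}(1) to $V=E$ and put
$h^{kc}=e^\chi L_k^\top(z^ce^{-\chi})$. The operator
$L_k\circ v_l-\delta_{kl}$ annihilates the constants. By \eqref{eq:exact} with
$\tau=1$,
$$
 h^{kc}v_l=\delta_{kl}z^c+\nabla Y,
$$
where $h^{kc}$ and $Y$ are bounded by $e^{N^C}$ on $\D_2$. If $M$ is a large
enough fixed power of $N$, Lemma \ref{lem:truncate} shows that the square matrix
$\bigl(\ell_{\chi,c'}(h^{kc}_{[M]}v_l)\bigr)$ is within $1/2$ of the identity.
Inverting it gives $p$ as a linear combination of the $h^{kc}_{[M]}$.
\end{proof}

For a phase $\chi$ and a subspace $V\subset F^2$, let $\Q_\chi(V)$ be the space
of polynomials $p$ of degree at most $H/2$ with $r_\chi(pv)=0$ for all $v\in V$.
A packet $g=\kappa_s\theta P$ satisfies $S(g)\perp V$ and $S'(g)\perp V'$
exactly when $P\in\Q_\chi(V)\otimes\Q_{-\chi}(V')$. Define the matrix
$$
 \beta(p,q)=\bigl((\xi_{\chi,c}[p],\xi_{-\chi,c'}[q])\bigr)_{c,c'} .
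$$
For $P=\sum p_j(z)q_j(\zeta)$ put $\beta(P)=\sum\beta(p_j,q_j)$. The entries of
$\beta(P)$ are the coefficients of $r_zr_\zeta(Pe^{z\zeta})$, and they are
bounded by $C|P|_1$. The matrix $\beta(P)$ plays the role of a trace.

\begin{lemma}\label{lem:gram}
Let $\chi\in\Phi$ have degree $d$, let $V,V'\subset E$, and let $J\le N$. Let
$b_{jj'}$, $1\le j,j'\le J$, be square matrices of order $d-1$ with entries
bounded by $B$. There are $p_j\in\Q_\chi(V)$ and $q_j\in\Q_{-\chi}(V')$ of degree
at most $N^C$ with
$$
 \beta(p_j,q_{j'})=b_{jj'},\qquad |p_j|_1\le e^{N^C}B,\qquad|q_j|_1\le e^{N^C}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:condition}, $\dim E(\Phi,N')\ge N'$. So for a fixed power $N'$
of $N$, the space $E(\Phi,N')$ contains an orthonormal family $(e_{jc})$ in the
Hermitian complement of $V^\#+V'$. Lemma \ref{lem:interpolate} gives $q_j$ with
$\ell_{-\chi,c}(q_jv)=\langle v,e_{jc}\rangle$ on $E(\Phi,N')$. Then
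$q_j\in\Q_{-\chi}(V')$ and
$(\xi_{-\chi,c}[q_j],e_{j'c'})=\delta_{jj'}\delta_{cc'}$.

Let $N''\ge N'$ be a fixed power of $N$ that bounds the degrees of the $q_j$.
Apply Lemma \ref{lem:interpolate} on $E(\Phi,N'')$ to get $p_j$ with
$$
 \ell_{\chi,c}(p_jv)=\sum_{j',c'}(b_{jj'})_{cc'}\,(v,e_{j'c'}).
$$
The right side vanishes for $v\in V$ and equals $(b_{jj'})_{cc'}$ for
$v=\xi_{-\chi,c'}[q_{j'}]$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\chi\in\Phi$ and $V,V'\subset E$. Suppose that
$P\in\Q_\chi(V)\otimes\Q_{-\chi}(V')$ has size $N$ and $\beta(P)=0$. Then $P$ is
a sum of $18$ polynomials of size $N^C$ in $\Q_\chi(V)\otimes\Q_{-\chi}(V')$,
each of which defines a null packet with phase $\chi$.
\end{lemma}

\begin{proof}
For columns $\bp\in\Q_\chi(V)^J$ and $\bq\in\Q_{-\chi}(V')^J$ write
$\bp\cdot\bq=\sum p_j(z)q_j(\zeta)$, and let $[\bp,\bq]$ be the $J\times J$ array
of the matrices $\beta(p_j,q_{j'})$. If $[\bp,\bq]=0$, then $\bp\cdot\bq$ defines
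a null packet, and we call it a null term. Call two pairs $(\bp,\bq)$ and
$(\bp',\bq')$ \emph{separated} if $[\bp,\bq']=[\bp',\bq]=0$. If they are
separated and $[\bp,\bq]=[\bp',\bq']$, then
\begin{equation}\label{eq:two}
 \bp\cdot\bq-\bp'\cdot\bq'
 =\tfrac12(\bp+\bp')\cdot(\bq-\bq')+\tfrac12(\bp-\bp')\cdot(\bq+\bq')
\end{equation}
is a sum of two null terms.

Write $P=\bp\cdot\bq$ as in \eqref{eq:svd} and put $b=[\bp,\bq]$. Since
$\sum_jb_{jj}=0$, we have
$$
 b=(\sigma_1x_1-x_1\sigma_1)+(\sigma_2x_2-x_2\sigma_2).
$$
Here $\sigma_1=\operatorname{diag}(1,\dots,J)$, and $\sigma_2$ has ones in the
positions $(j,j+1)$ and zeros elsewhere. The nonzero entries of the arrays $x_1$
and $x_2$ are $(x_1)_{jj'}=b_{jj'}/(j-j')$ for $j\ne j'$ and
$(x_2)_{j+1,j}=\sum_{i\le j}b_{ii}$.

Add the vectors $\xi_{-\chi,c}[q_j]$ to $V$ and the vectors $\xi_{\chi,c}[p_j]$
to $V'$. Apply Lemma \ref{lem:gram}, with $N$ replaced by a fixed power, to these
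spaces and the block diagonal array $\operatorname{diag}(x_1,x_1,x_2,x_2)$. We get
four pairs $(\bp^i,\bq^i)$ of size $N^C$ with arrays $x_1,x_1,x_2,x_2$. They are
separated from each other and from $(\bp,\bq)$. Put
$$
 \bp'=\sigma_1\bp^1-\bp^2+\sigma_2\bp^3-\bp^4,\qquad
 \bq'=\bq^1+\sigma_1^\top\bq^2+\bq^3+\sigma_2^\top\bq^4 .
$$
Then $[\bp',\bq']=b$, so $P-\bp'\cdot\bq'$ is a sum of two null terms by
\eqref{eq:two}. In the expansion of $\bp'\cdot\bq'$ the twelve mixed terms are
null. The remaining terms are
$$
 \bigl((\sigma_1\bp^1)\cdot\bq^1-(\sigma_1\bp^2)\cdot\bq^2\bigr)
 +\bigl((\sigma_2\bp^3)\cdot\bq^3-(\sigma_2\bp^4)\cdot\bq^4\bigr),
$$
and \eqref{eq:two} writes each bracket as two null terms.
\end{proof}

\section{Replacing a packet}\label{sec:replace}

We now approximate an old packet by packets of generation $t$.

\begin{proposition}\label{prop:replace}
Let $E=E(\Phi,N_0)$ be as in Section \ref{sec:linear}. Let $g$ be a packet of
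generation $s\le t-5$ and size $N_0$ whose phase lies in $\Phi$, and put
$$
 V=E\cap S(g)^\perp,\qquad V'=E\cap S'(g)^\perp .
$$
There is a packet $\tilde g$ of generation $t$ and size $N_5$ such that
$\|\tilde g-g\|_{C^t}\le e^{-N_1}$ and
\begin{equation}\label{eq:keep}
 S(\tilde g)\perp V,\qquad S'(\tilde g)\perp V' .
\end{equation}
If $g$ is null, then $\tilde g$ can be chosen to be a sum of $18$ null packets of
generation $t$ and size $N_5$, each of which satisfies \eqref{eq:keep}.
\end{proposition}

\begin{proof}
We treat the case where $g=\kappa_s\theta P$ is null. In the other case, take
$\R=0$ below and omit everything that concerns $e^{z\zeta}$ and $\beta$.

\emph{Step 1. A representation of $g$ that encodes the conditions.}
Let $v_k,L_k,v_l',L_l'$ ($k,l\ge1$) and $\R$ be given by Lemma \ref{lem:dual}
with $N=N_0$. The primed objects are taken in the variable $\zeta$. Put
$$
 v_0=1,\quad L_0=1-\sum_{k\ge1}v_kL_k,\quad
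 \epsilon_k=\min(k,1),\quad D_k=(-\partial_z)^{\epsilon_k}L_k,
$$
and define $v_0',L_0',D_l'$ in the same way. Every $D_k$ annihilates $V$, and
every $D_l'$ annihilates $V'$. Transposing $\sum_{k\ge0}v_kL_k=1$ and its primed
version gives
\begin{equation}\label{eq:resolution}
 g=\sum_{k,l\ge0}L_k^\top L_l'^\top(v_kv_l'g).
\end{equation}

Write $P$ as in \eqref{eq:svd}. Then $p_j\in\Q_\chi(V)$ and
$q_j\in\Q_{-\chi}(V')$, so Lemma \ref{lem:division} gives
$$
 Pv_k(z)v_l'(\zeta)=\nabla^{\epsilon_k}\bn^{\epsilon_l}Y_{kl}.
$$
Division in $\zeta$ shows that $q_j(\zeta)e^{z\zeta}$ equals
$\sum_c\xi_{-\chi,c}[q_j](z)\zeta^c$ modulo the range of $\bn$. Since $g$ is
null, $r_\chi(p_j\xi_{-\chi,c}[q_j])=0$. Therefore
$$
 Pe^{z\zeta}=\nabla X+\bn X' .
$$
By Lemma \ref{lem:division}, the functions $Y_{kl},X,X'$ are holomorphic and
bounded by $e^{N_0^C}$ on $\D_2^2$. Lemma \ref{lem:cutoff} provides functions
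$u_{kl},u',u''$, supported in $\operatorname{supp}\kappa_s$ and satisfying
\eqref{eq:tame}, with the following property. Each of
$$
 v_kv_l'g-\partial^{\epsilon_k}\overline\partial^{\epsilon_l}(\theta u_{kl}),
 \qquad
 e^{z\zeta}g-\partial(\theta u')-\overline\partial(\theta u'')
$$
is $\theta$ times a function of $C^{N_1}$ norm at most $e^{N_0^C-4N_1}$. Set
\begin{align*}
 g_0&=\sum_{k,l\ge0}D_k^\top D_l'^\top(\theta u_{kl}),\\
 g_1&=g_0-\R^\top\bigl(e^{z\zeta}g_0-\partial(\theta u')
        -\overline\partial(\theta u'')\bigr).
\end{align*}
All operators here have size $N_0^C$ on $\D_3^2$. So \eqref{eq:resolution} gives
$\|g_1-g\|_{C^t}\le e^{-3N_1}$. Moreover
\begin{equation}\label{eq:represent}
 g_1=\sum_i\mathcal D_i^\top(\theta u_i),
\end{equation}
where $u_i$ runs through $u_{kl},u',u''$ and $\mathcal D_i$ runs through
$$
 D_kD_l'(1-e^{z\zeta}\R),\qquad-\partial_z\R,\qquad-\partial_\zeta\R .
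$$
There are at most $N_0^C$ terms. Each $\mathcal D_i$ annihilates $e^{z\zeta}$ and
all the functions \eqref{eq:tests}.

\emph{Step 2. The new phase.}
Put
$$
 \tilde\chi=\chi+\lambda z^{N_2},\qquad
 \lambda=\lceil\rho_{t+1}^{-N_2}\rceil .
$$
Both $\rho_{t+2}/\rho_{t+1}$ and $\rho_{t+1}/\rho_t$ exceed $e^{1/N_0}$. Hence
$$
 \lambda\rho_{t+2}^{N_2}\ge e^{N_2/N_0},\qquad
 \lambda\rho_t^{N_2}\le2e^{-N_2/N_0}.
$$
By the first inequality, $\tilde\chi$ is a phase of generation $t$. It has size
$N_2$. Let $\tilde\theta$ be its exponential. From now on $\nabla$, $\bn$, $r_z$,
$r_\zeta$ and $\beta$ refer to $\tilde\chi$.

By \eqref{eq:tame}, the Fourier transform of $u_i$ satisfies
$|\widehat u_i(\eta)|\le e^{N_0^C}(N_3^{C_1}/|\eta|)^{N_3}$ for an absolute
constant $C_1$. Let $U_i$ be the inverse Fourier transform of the restriction of
$\widehat u_i$ to $|\eta|\le N_3^{C_1+1}$. It is an entire function of
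$(z,\zeta)$, and
$$
 \|U_i-u_i\|_{C^{N_1}}\le e^{-N_3},\qquad
 |U_i|\le e^{N_3^C}\quad\hbox{on }\D_3^2 .
$$
Write
$\tilde\theta U_i-\theta u_i=\tilde\theta(U_i-u_i)+(\tilde\theta-\theta)u_i$ and
recall that $u_i$ is supported in $\D_{\rho_{t-1}}$. For $k\le N_0^C$ we get
\begin{equation}\label{eq:close}
 \|\tilde\theta U_i-\theta u_i\|_{C^k}
 \le e^{N_2^C-N_3}+e^{N_0^C-N_2/N_0}\le e^{-3N_1}.
\end{equation}
Define
$$
 h=\tilde\theta^{-1}\sum_i\mathcal D_i^\top(\tilde\theta U_i).
$$
This function is holomorphic and bounded by $e^{N_3^C}$ on $\D_2^2$. Since
$\kappa_tg=g$, Step 1 and \eqref{eq:close} give
\begin{equation}\label{eq:h}
 \|\kappa_t\tilde\theta h-g\|_{C^t}\le e^{-2N_1}.
\end{equation}

\emph{Step 3. A polynomial amplitude that satisfies the conditions exactly.}
By \eqref{eq:exact}, for $k,l\ge1$ the functions $hv_k(z)$, $hv_l'(\zeta)$ and
$he^{z\zeta}$ have the forms $\nabla Y$, $\bn Y'$ and $\nabla Y+\bn Y'$,
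respectively. In each case $Y$ and $Y'$ are bounded by $e^{N_3^C}$ on $\D_2^2$.
Let $P_1=h_{[N_4]}$. Cauchy's estimates and Lemma \ref{lem:truncate} show that
$$
 |P_1-h|_{3/2},\quad|r_z(P_1v_k)|_1,\quad|r_\zeta(P_1v_l')|_1
$$
and the entries of $\beta(P_1)$ are all at most $e^{-N_4/4}$.

We remove these errors with Lemmas \ref{lem:interpolate} and \ref{lem:gram},
applied to $\Phi\cup\{\pm\tilde\chi\}$ and $N=N_2$. The first lemma gives a linear
map $I$ on polynomials of degree at most $N_4$ such that $\deg Ip\le N_2^C$,
$$
 p-Ip\in\Q_{\tilde\chi}(V),\qquad
 |Ip|_1\le e^{N_2^C}\sum_{k\ge1}|r_{\tilde\chi}(pv_k)|_1 .
$$
By Lemma \ref{lem:division}, the norm of $I$ for $|\cdot|_1$ is at most
$e^{N_2^C}$. Let $I'$ be the corresponding map for $-\tilde\chi$ and $V'$, and put
$$
 P_2=\bigl((1-I)\otimes(1-I')\bigr)P_1
 \in\Q_{\tilde\chi}(V)\otimes\Q_{-\tilde\chi}(V').
$$
Then $|P_2-P_1|_1$ and the entries of $\beta(P_2)$ are at most
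$e^{N_2^C-N_4/4}$. Lemma \ref{lem:gram} with $J=1$ gives
$p\in\Q_{\tilde\chi}(V)$ and $q\in\Q_{-\tilde\chi}(V')$ with
$\beta(p,q)=\beta(P_2)$. The polynomial $\tilde P=P_2-p(z)q(\zeta)$ has size
$N_4$ and satisfies
$$
 \tilde P\in\Q_{\tilde\chi}(V)\otimes\Q_{-\tilde\chi}(V'),\qquad
 \beta(\tilde P)=0,\qquad\|\tilde P-h\|_{C^t}\le e^{-N_4/5}.
$$
Put $\tilde g=\kappa_t\tilde\theta\tilde P$. It satisfies \eqref{eq:keep}. Since
$\|\kappa_t\tilde\theta\|_{C^t}\le e^{N_2^C}$, estimate \eqref{eq:h} gives
$\|\tilde g-g\|_{C^t}\le e^{-N_1}$. Finally, Lemma \ref{lem:split} with $N=N_4$
splits $\tilde g$ into $18$ null packets of size $N_4^C\le N_5$ that satisfy
\eqref{eq:keep}.
\end{proof}

\section{Proofs of Theorems \ref{thm:square} and \ref{thm:pattern}}

Both theorems follow by iterating Proposition \ref{prop:replace}. For
$G\in C_c^\infty(\Cn)$ we write $A_G$ for the Toeplitz operator with symbol
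$\pi^ne^{|z|^2}G$. On $F^2(\C^2)=F^2\otimes F^2$ we have
$A_{g\otimes h}=A_g\otimes A_h$.

\begin{proposition}\label{prop:limit}
Let $n\in\{1,2\}$ and $\Gamma\subset\{1,\dots,m\}^2$. If $n=1$, assume that
$\Gamma$ has no loop. There are $f_1,\dots,f_m\in C_c^\infty(\Cn)$ such that for
$1\le k\le m+1$,
$$
 T_{f_{i_1}}\cdots T_{f_{i_k}}=0
 \quad\Longleftrightarrow\quad(i_a,i_{a+1})\in\Gamma\text{ for some }a<k .
$$
\end{proposition}

\begin{proof}
\emph{The initial packets.} Let $s$ be large in terms of $m$, and put
$\lambda=\lceil e^{K_{s+1}}\rceil$. Then $\chi=\lambda z^2$ is a phase of
generation $s$ and size $K_{s+2}$, and $\beta$ is scalar valued. Apply Lemma
\ref{lem:gram} at time $s$ with $V=V'=0$. It gives polynomials $p_i,q_i$,
$0\le i\le m$, with
$$
 \beta(p_i,q_j)=0\quad\hbox{if }(i,j)\in\Gamma,\qquad
 \beta(p_i,q_j)=1\quad\hbox{otherwise}.
$$
The packets $g_i=\kappa_s\theta p_i(z)q_i(\zeta)$ have size $K_{s+5}$.

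Now take the time to be $t_0=s+5$, and put $\xi_i=\xi_{\chi,0}[p_i]$ and
$\xi_i'=\xi_{-\chi,0}[q_i]$. The remainders of $p_iv$ and $q_iw$ are the constants
$(\xi_i,v)$ and $(\xi_i',w)$. So Lemmas \ref{lem:division} and \ref{lem:cutoff}
give
$$
 \|A_{g_i}-\gamma\,(\,\cdot\,,\xi_i)\,\xi_i'\|\le e^{-3N_1},\qquad
 \gamma=\int\kappa_se^{-4i\lambda xy}\,dx\,dy .
$$
By stationary phase, $\gamma=\frac{\pi}{2\lambda}(1+O(s^C/\lambda))$. Since
$(\xi_i,\xi_0')=(\xi_0,\xi_i')=1$, the norms of $\xi_i$ and $\xi_i'$ lie between
$e^{-CN_0}$ and $e^{CN_0}$. Therefore, if $k\le m+1$ and no pair
$(i_a,i_{a+1})$ lies in $\Gamma$,
\begin{equation}\label{eq:lower}
 \|A_{g_{i_1}}\cdots A_{g_{i_k}}\|\ge e^{-CmK_{t_0}} .
\end{equation}

\emph{The iteration.} At each of the times $t=t_0,t_0+5,t_0+10,\dots$ we will
have functions $G_1,\dots,G_m$ on $\Cn$. Each $G_i$ is given as a finite sum of
terms, and each term is a tensor product of $n$ packets of size $K_t$ and
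generation at most $t-5$. We maintain two properties.
\begin{enumerate}
\item[(a)] If $(i,j)\in\Gamma$, then for every term of $G_i$ and every term of
$G_j$ there is a variable in which their respective factors $g$ and $h$ satisfy
$S(g)\perp S'(h)$.
\item[(b)] If $(i,i)\in\Gamma$, then all factors of all terms of $G_i$ are null.
\end{enumerate}
We start with $G_i=g_i$ if $n=1$ and with $G_i=g_i\otimes g_i$ if $n=2$.

At time $t$ we select one factor $g$ of one term of some $G_i$. Let $\Phi$
consist of the phases of all current factors and their negatives. Then
$E(\Phi,K_t)$ contains the spaces $S$ and $S'$ of all current factors. Apply
Proposition \ref{prop:replace} to $g$. If $(i,i)\notin\Gamma$, replace $g$ by
$\tilde g$. If $(i,i)\in\Gamma$, replace the term by $18$ terms, using the $18$
null packets in place of $g$ and keeping the other factor.

Property (b) persists. By \eqref{eq:keep}, each new packet inherits every
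relation $S(g)\perp S'(h)$ or $S(h)\perp S'(g)$ that $g$ had with a current factor
$h$. So (a) persists for pairs made of a new term and an unchanged term. A pair of
new terms matters only if $(i,i)\in\Gamma$. In that case $n=2$, and the new terms
share their other factor, which is null by (b). So (a) holds for these pairs too.

We select the factors in rounds. A round fixes one variable and treats, one at a
time, the factors in that variable of all terms present at its start. If $n=2$,
the variable alternates from round to round. There are at most $4t$ terms at
time $t$, so a round that starts at time $t$ ends by time $21t$. Hence every copy
of a packet of generation $s'$ has been replaced by time $21^3s'\le2^{s'}$. The
standing restriction on generations is thus respected at all times, and also
$|\Phi|\le16t\le K_t$.

\emph{The limit.} Each factor present at time $t$ has $C^t$ norm at most
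$e^{K_t^C}$. So the step at time $t$ changes $G_i$ by at most
$e^{K_t^C-K_{t+1}}$ in $C^t$. All supports lie in the closed unit polydisc.
Therefore $G_i$ converges with all derivatives to some
$G_i^\infty\in C_c^\infty(\Cn)$. Put $f_i=\pi^ne^{|z|^2}G_i^\infty$. Then
$A_{G_i}\to T_{f_i}$ in norm.

If $(i,j)\in\Gamma$, then (a) and Lemma \ref{lem:product} give, at time $t$,
$$
 \|A_{G_i}A_{G_j}\|\le(4t)^2e^{CK_t-3K_{t+1}} .
$$
Hence $T_{f_i}T_{f_j}=0$. On the other hand, $T_{f_i}$ differs from the initial
operator $A_{G_i}$ by at most $e^{-K_{t_0+1}/2}$, and the initial operators have
norm at most $e^{CK_{t_0}}$. By \eqref{eq:lower}, the remaining products are
nonzero when $s$ is large.
\end{proof}

Proposition \ref{prop:limit} passes to higher dimensions. Multiply all symbols by
one nonzero function $\phi\ge0$ of the additional variables that is smooth and has
compact support. Each product of $k$ operators is then tensored with
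$T_\phi^k$, which is nonzero because $T_\phi$ is positive and nonzero.

\begin{proof}[Proof of Theorem \ref{thm:square}]
Let $m=k-1$, and let $\Gamma$ consist of all pairs other than the pairs
$(i,i+1)$. Take $f_1,\dots,f_m$ from Proposition \ref{prop:limit} and put
$f=f_1+\dots+f_m$. Every word of length $k$ contains a consecutive pair from
$\Gamma$, so $T_f^k=0$. The only word of length $k-1$ without such a pair is
$(1,\dots,m)$. Thus $T_f^{k-1}=T_{f_1}\cdots T_{f_m}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Parts (1) and (2) are contained in Proposition \ref{prop:limit}. The conditions in
(3) are necessary because real symbols give self-adjoint operators. For their
sufficiency we may assume $n=1$.

We first show that for every $M$ there are real $h_1,\dots,h_M\in C_c^\infty(\C)$
with $T_{h_a}\ne0$ and $T_{h_a}T_{h_b}=0$ for $a\ne b$. The conjugate of a packet
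$g$ is a packet with phase $-\chi$, and $S(\overline g)=S'(g)^\#$,
$S'(\overline g)=S(g)^\#$. Put
$$
 W(g)=S(g)+S'(g)+S(g)^\#+S'(g)^\# .
$$
Choose the initial packets $g_a=\kappa_s\theta p_a(z)q_a(\zeta)$ one after another
by Lemma \ref{lem:gram}, with $\beta(p_a,q_a)=1$ and
$V=V'=\sum_{b<a}W(g_b)$. Each choice raises the size to a fixed power, so all
$g_a$ have size $K_{s+5}$ if $s$ is large in terms of $M$. We have
$W(g_a)\perp W(g_b)$ for $a\ne b$.

Run the iteration of Proposition \ref{prop:limit}. Since $E^\#=E$, the relations
$W(g_a)\perp W(g_b)$ persist by \eqref{eq:keep}. As before, the limit symbols
$\varphi_a$ have nonzero operators. Lemma \ref{lem:product}, applied to the
packets and their conjugates, gives $T_uT_v=0$ for
$u\in\{\varphi_a,\overline\varphi_a\}$, $v\in\{\varphi_b,\overline\varphi_b\}$ and
$a\ne b$. Let $h_a$ be the real or the imaginary part of $\varphi_a$, chosen so
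that $T_{h_a}\ne0$.

Now let $\Gamma$ be symmetric without loops. Let the index $a$ run through the
sets $\{i,j\}$ with $(i,j)\notin\Gamma$, which include all singletons. Put
$f_i=\sum_{a\ni i}h_a$. Then
$$
 T_{f_i}T_{f_j}=\sum_{a\supset\{i,j\}}T_{h_a}^2 .
$$
The terms are nonzero positive operators, and the sum is empty exactly when
$(i,j)\in\Gamma$. So $f_1,\dots,f_m$ realize $\Gamma$.
\end{proof}

\section{Concluding remarks}

The second variable was used at only one point, to make the $18$ pieces of a null
packet annihilate each other. We have found no substitute for it in one variable.
The following case of Question \ref{q:main} therefore remains open.

\begin{question}
Is there a nonzero $f\in L^\infty(\C)$ with $T_f^2=0$ on $F^2(\C)$? If so, can
$f$ have compact support?
\end{question}

\end{document}
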